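# Reciprocal Computing Is Not Free: Error, Dissipation, and Inertia under Time-Symmetric Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under time-symmetric control, a logical transition that is not undone by repeating the computation is known to dissipate $k_BT\ln(1/\epsilon)$ at error probability $\epsilon$. Self-inverse gates, such as NOT and the Fredkin gate, escape that bound. We show that they do not escape the cost. In a Langevin memory with quality factor $Q$, every transition that changes the memory state dissipates an amount diverging as $\ln(1/\epsilon)$, whatever the number of coordinates and however slow the protocol. For a swap the coefficient is at least $2/[1+\sqrt{8Q(1+Q)}]^2$. This tends to $2$ at strong damping, and an explicit protocol shows that its $Q^{-2}$ decay at weak damping is optimal. Without inertia, we determine the least work of every deterministic computation, including the constant term. The earlier bound is then tight only for idempotent maps.

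## I. Introduction

Logically reversible operations can, in principle, be run without dissipation [1, 2]. The protocols that achieve this are slow and carefully sequenced, and they look different when played backward. Many real control signals, from a processor's clock to a single square pulse, look the same in both directions. What does reliable computing cost under such time-symmetric control?

Riechers, Boyd, Wimsatt, and Crutchfield gave the standard answer [3]. Suppose a map $\mathcal C$ on time-even memory states is implemented with error probability at most $\epsilon$. Then each input $m$ with $\mathcal C(\mathcal C(m))\neq m$ costs about $k_BT\ln(1/\epsilon)$. The remaining inputs, called *reciprocated*, cost nothing according to their bound. The bound is tight for erasure [4]. Later work has sought efficient computing where it vanishes, through the choice of memory [5, 6] or by swapping states with momentum [7–10].

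However, reciprocity compares only the endpoints of a trajectory. The time reverse of a successful $0\to1$ trajectory is a $1\to0$ trajectory that passes the protocol's midpoint at the same position with the opposite velocity. At that instant, velocity alone separates the two. If it is small, noise can splice one onto the other and cause an error. If it is large, friction dissipates energy.

The following makes this tradeoff quantitative. Let $Q$ be the ratio of the largest oscillation frequency available near the midpoint to the smallest damping rate. We prove that each transition of a swap dissipates at least $c(Q)\,k_BT\ln(1/\epsilon)$, up to a term that vanishes with $\epsilon$, where

$$
c(Q)=\frac{2}{\left[1+\sqrt{8Q(1+Q)}\right]^{2}} . \tag{1}
$$

No lower bound that diverges with reliability was, to our knowledge, known for these transitions in inertial memories of general dimension. At strong damping, Eq. (1) also doubles the known cost of longer cycles.

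We first relate dissipation to the microstate at an intermediate time. We then derive Eq. (1) and give the exact cost without inertia. Applications to the bit flip and to logic gates follow, and we close with related work and the limits of the results. Appendices contain the supporting proofs.

## II. Dissipation Inside a Protocol

### A. Background

Energies are in units of $k_BT$. A protocol runs from $t=-\tau$ to $t=\tau$ and is symmetric about $t=0$. Microstates $z$, with time reversal $z^\dagger$, are partitioned into finitely many memory states, each invariant under $\dagger$. The memory state at time $t$ is $M_t$.

At $t=\pm\tau$ the system has its resting energy $E(z)=E(z^\dagger)$. Input $m$ is prepared in the local equilibrium $\pi_m(z)=e^{F_m-E(z)}$, $z\in m$. It generates a trajectory law $P_m$, averages $\langle\cdot\rangle_m$, and transition probabilities $p(m\to j)$. The protocol implements $\mathcal C$ with error $\epsilon$ if $p(m\to\mathcal C(m))\ge1-\epsilon$ for every $m$. Throughout, $\lambda=\ln(1/\epsilon)$.

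We treat two kinds of dynamics.

*Inertial memories* have $z=(q,v)\in\mathbb R^{2d}$ and $z^\dagger=(q,-v)$, and their memory states are regions of position. In mass-weighted coordinates,

$$
dq=v\,dt,\qquad dv=-\nabla V(q,t)\,dt-\Gamma v\,dt+\sqrt{2\Gamma}\,dB, \tag{2}
$$

with $V(q,t)=V(q,-t)$. The friction matrix $\Gamma$ is constant, symmetric, and positive definite. Sudden switches of $V$ are allowed. As is customary, we assume finite second moments and enough regularity for the standard identities (3) and (9) below.

*Inertia-free memories* are finite Markov jump processes with $z^\dagger=z$. Their energies and rates are even in $t$ and obey detailed balance at each instant.

Let $R$ reverse a trajectory, $(Rz)_t=z_{-t}^\dagger$. Since the protocol is its own reverse, the detailed fluctuation theorem [11] reads

$$
\frac{dP_m}{d(RP_j)}=e^{W-\Delta F} \tag{3}
$$

on trajectories from $m$ to $j$. Here $W$ is the work and $\Delta F=F_j-F_m$.

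With $H$ the Shannon entropy, the dissipation for the definite input $m$ is

$$
\Sigma_m=\langle W-\Delta F\rangle_m+H(M_\tau\mid M_{-\tau}=m). \tag{4}
$$

As in Ref. [3], this includes the final relaxation to local equilibrium. For an input distribution $\mu$, the dissipated work is

$$
\begin{aligned}
\langle W_{\rm diss}\rangle&=\langle W-\Delta F\rangle+H(M_\tau)-H(M_{-\tau})\\
&=\sum_m\mu(m)\,\Sigma_m-H(M_{-\tau}\mid M_\tau).
\end{aligned}\tag{5}
$$

### B. Cutting the Protocol

Fix a time $s\in[0,\tau]$ and define

$$
X=z_s,\qquad Y=z_{-s}^\dagger,\qquad b_j(z)=\Pr(M_\tau=j\mid z_s=z).
$$

So $X$ is the state of the trajectory at time $s$, and $Y$ is the state of its time reverse. Let $A_j$ be the law of $X$ for input $j$. Let $\chi_j$ be the law of $Y$ for input $m$, conditioned on output $j$. Appendix A shows that

$$
\Sigma_m\ \ge\ \langle-\ln b_m(Y)\rangle_m+\sum_jp(m\to j)\,D(\chi_j\|A_j), \tag{6}
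$$

where $D$ is relative entropy. The first term measures how hard it is to return from $Y$ to the input. The second measures how hard it is to reach $Y$ from the output.

Discarding $Y$ leaves the weaker bound of Ref. [3]:

$$
\Sigma_m\ge-\sum_jp(m\to j)\ln p(j\to m). \tag{7}
$$

### C. Friction and Stiffness

Let $\gamma$ be the smallest eigenvalue of $\Gamma$. An inertial memory has *quality factor* $Q=\omega/\gamma$ if

$$
\|\nabla^2V(q,t)\|\le\omega^2\quad\text{for all }q\text{ and all }|t|\le t_*=\frac{\pi/2+3+3/Q}{\omega}, \tag{8}
$$

and $t_*\le\tau$. The stiffness is unrestricted outside this central window. A shorter protocol can be padded with rest periods, in which case $\omega$ must also bound the resting potential.

From now on, time is measured in units of $1/\omega$, so $\gamma=1/Q$. Write $|x|_\Gamma^2=x\cdot\Gamma x$, and let $\rho_t$ be the law of $z_t$ under $P_m$. The mean heat released plus the change in system entropy equals $\int\sigma\,dt$, where [12]

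$$
\sigma(t)=\left\langle|v+\nabla_v\ln\rho_t|_\Gamma^2\right\rangle_m . \tag{9}
$$

Appendix A checks that $\int\sigma\,dt\le\Sigma_m$.

Call a function $f$ *slowly varying* if

$$
|f(z)-f(z')|\le\alpha\left(|q-q'|_\Gamma+|v-v'|_\Gamma\right),\qquad \alpha^2=\tfrac34Q(1+Q). \tag{10}
$$

Two facts drive the argument.

**Noise blurs nearby states** (Appendix B). For every $s\in[0,\pi/2]$ and every $j$, either $b_j$ vanishes identically or $\ell_j=\sqrt{-\ln b_j}$ is slowly varying.

**Separating $X$ from $Y$ dissipates** (Appendix C). There is an $s\in[0,\pi/2]$ such that every slowly varying $f$ satisfies

$$
\left|\langle f(X)^2\rangle_m^{1/2}-\langle f(Y)^2\rangle_m^{1/2}\right|\le\delta\equiv\sqrt{4Q(1+Q)\,\Sigma_m}. \tag{11}
$$

Neither statement involves the dimension $d$ or the duration $\tau$.

## III. Reliable Computing

### A. Finite Quality Factor

Say that $m$ is *moved* if $\mathcal C(m)\ne m$. Our main result is the following.

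*Let an inertial memory with quality factor $Q$ implement $\mathcal C$ with error $\epsilon\in(0,1)$. If both $m$ and $k=\mathcal C(m)$ are moved, then*

$$
\boxed{\ \left[1+\sqrt{8Q(1+Q)}\right]\sqrt{\Sigma_m}\ \ge\ \sqrt{2\lambda}-\sqrt{\epsilon(2+3\lambda)}\ } \tag{12}
$$

To prove it, assume $\Sigma_m<\infty$ and choose $s$ as in Eq. (11). Set

$$
S_1=\langle\ell_m(Y)^2\rangle_m,\qquad S_2=p(m\to k)\,D(\chi_k\|A_k).
$$

Equation (6) gives $S_1+S_2\le\Sigma_m$. In particular, $b_m$ does not vanish identically. We bound the two terms in turn.

First, $\langle b_m(X)\rangle_m=p(m\to m)\le\epsilon$, because $m$ is moved. Jensen's inequality gives $\langle\ell_m(X)^2\rangle_m\ge\lambda$. By Eq. (11),

$$
\sqrt\lambda\le\sqrt{S_1}+\delta. \tag{13}
$$

Second, let $f=\min\{\ell_k,\sqrt{2\lambda}\}$. This function is slowly varying, and $e^{-f^2}=\max\{b_k,\epsilon^2\}$. Because $k$ is moved,

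$$
\int e^{-f^2}dA_k\le p(k\to k)+\epsilon^2\le\epsilon(1+\epsilon).
$$

The Gibbs variational inequality $D(\chi\|A)\ge\int g\,d\chi-\ln\int e^g\,dA$, with $g=-f^2$, gives

$$
D(\chi_k\|A_k)\ge\lambda-\epsilon-\int f^2d\chi_k .
$$

Multiply by $p(m\to k)\in[1-\epsilon,1]$. The measure $p(m\to k)\chi_k$ is dominated by the law of $Y$, so

$$
S_2\ge\lambda-\epsilon(1+\lambda)-\langle f(Y)^2\rangle_m. \tag{14}
$$

The inequality $-b\ln b\le1-b$ implies $\min\{-\ln b,L\}\le(1+L)(1-b)$ for $b\in[0,1]$ and $L\ge0$. Hence $\langle f(X)^2\rangle_m\le(1+2\lambda)\epsilon$. Equations (11) and (14) now give

$$
\lambda\le S_2+\epsilon(1+\lambda)+\left[\sqrt{(1+2\lambda)\epsilon}+\delta\right]^2 .
$$

The triangle inequality turns this into

$$
\sqrt\lambda\le\sqrt{S_2}+\delta+\sqrt{\epsilon(2+3\lambda)}. \tag{15}
$$

Finally, regard Eqs. (13) and (15) as the two components of a vector inequality and take Euclidean norms:

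$$
\sqrt{2\lambda}\le\sqrt{S_1+S_2}+\sqrt2\,\delta+\sqrt{\epsilon(2+3\lambda)}.
$$

Since $S_1+S_2\le\Sigma_m$, this proves Eq. (12).

Squaring gives $\Sigma_m\ge c(Q)\lambda-O(\sqrt\epsilon\,\lambda)$. For unreciprocated inputs, Eq. (7) also gives $\Sigma_m\ge(1-\epsilon)\lambda$. Inserting both in Eq. (5) yields, for every computation and input distribution,

$$
\langle W_{\rm diss}\rangle\ge\lambda\sum_m\mu(m)\,\kappa(m)-H(M_{-\tau}\mid M_\tau)-O(\sqrt\epsilon\,\lambda). \tag{16}
$$

The implied constant is absolute, and

$$
\kappa(m)=\begin{cases}
0&m\text{ is fixed},\\
1&m\text{ moves to a fixed state},\\
c(Q)&m\text{ lies on a two-cycle},\\
\max\{1,c(Q)\}&\text{otherwise}.
\end{cases}
$$

At any finite $Q$, then, only inputs that are left unchanged avoid a divergent cost.

### B. No Inertia

Without inertia, the problem can be solved. Let $\mu$ have full support, let $U$ be the set of moved states, and let

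$$
\nu(k)=\sum_{m\in U:\ \mathcal C(m)=k}\mu(m)
$$

be the probability of moving into $k$. Appendix D proves the following.

*Over all inertia-free memories and time-symmetric protocols that implement $\mathcal C$ with error $\epsilon$,*

$$
\begin{aligned}
\inf\langle W-\Delta F\rangle={}&\sum_{m\in U}\left\{[\mu(m)+\nu(m)]\ln\frac{\mu(m)+\nu(m)}{\epsilon}-2\mu(m)\ln\mu(m)\right\}\\
&+\sum_{k\notin U}\nu(k)\ln\nu(k)+O(\epsilon\lambda).
\end{aligned}\tag{17}
$$

Here the implied constant depends on $\mathcal C$ and $\mu$. The coefficient of $\lambda$ is

$$
\Pr[\mathcal C(m)\ne m]+\Pr[\mathcal C(\mathcal C(m))\ne\mathcal C(m)], \tag{18}
$$

which is the $Q\to0$ limit of the coefficient in Eq. (16). It equals the coefficient $\Pr[\mathcal C(\mathcal C(m))\ne m]$ of Ref. [3] when $\mathcal C\circ\mathcal C=\mathcal C$, and is strictly larger otherwise.

The optimal device resembles a master–slave flip-flop. At rest, a hidden latch copies the register. A single square pulse then lets the register compute its new value from the latch. The two terms of Eq. (18) pay for overwriting the register and, afterward, the latch.

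## IV. Applications

### A. Bit Flip

For NOT, Eq. (1) behaves as $1/(4Q^2)$ at large $Q$. To show that this exponent is optimal, we adapt the harmonic flip of Refs. [7, 9] by stiffening the storage wells.

Take $d=1$ and $Q\ge22$, with memory states $q>0$ and $q<0$. The resting potential is $V_0=\Omega^2(|q|-a)^2/2$. During the pulse, $V=q^2/2$. The pulse lasts three half-periods, $2\tau=3\pi/\sqrt{1-\gamma^2/4}$, which ensures $\tau\ge t_*$.

Solving the linear dynamics gives

$$
q_\tau=-\theta q_{-\tau}+\eta,\qquad\theta=e^{-\gamma\tau}.
$$

The noise $\eta$ is an independent centered Gaussian. Its variance is $1-\theta^2$, since the pulse preserves its own equilibrium. Choose

$$
\Omega^2=\frac{\theta^2}{1-\theta^2},\qquad\Omega^2a^2=4\lambda .
$$

By symmetry it suffices to treat the input $q>0$. Then $q_{-\tau}$ is a Gaussian of mean $a$ and variance $\Omega^{-2}$, conditioned to be positive.

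Without the conditioning, $q_\tau$ would have mean $-\theta a$ and variance $2(1-\theta^2)$, and the error would be at most $\frac12e^{-\Omega^2a^2/4}$. Conditioning at most doubles this. So the error is at most $\epsilon$.

The work is done at the two switches:

$$
W=\tfrac12\left(q_{-\tau}^2-q_\tau^2\right)+V_0(q_\tau)-V_0(q_{-\tau}).
$$

Use $0\le V_0(q)\le\Omega^2(q+a)^2/2$ and the truncated-Gaussian bounds

$$
\langle q_{-\tau}\rangle\ge a,\qquad\langle(q_{-\tau}-a)^2\rangle\le\Omega^{-2},\qquad\langle q_{-\tau}^2\rangle\le a^2+2\Omega^{-2}.
$$

Since $\theta>0.8$, they give

$$
\langle W\rangle\le2\lambda\left[\frac{(1-\theta^2)^2}{\theta^2}+(1-\theta)^2\right]+2. \tag{19}
$$

At large $Q$, $1-\theta\simeq3\pi/(2Q)$. The optimal coefficient of $\lambda$ therefore lies asymptotically between $1/(4Q^2)$ and $45\pi^2/(2Q^2)$.

Together, Eqs. (12) and (19) settle how good an oscillator a bit flip needs. Bounded dissipation requires $Q$ to grow as $\sqrt{\ln(1/\epsilon)}$, and that growth suffices.

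### B. Logic Gates

The table evaluates the results for uniform inputs. The middle columns are lower bounds on the coefficient of $\lambda$. The last column is exact up to terms that vanish with $\epsilon$.

| Computation | Ref. [3] | Eq. (16) | Least $\langle W_{\rm diss}\rangle$ without inertia |
|---|---|---|---|
| Erasure | $1/2$ | $1/2$ | $\frac12\ln\frac1{4\epsilon}$ |
| NAND, overwriting an output bit | $1/2$ | $1/2$ | $\frac12\ln\frac1{4\epsilon}$ |
| NOT | $0$ | $c(Q)$ | $2\ln\frac2\epsilon$ |
| SWAP, CNOT | $0$ | $c(Q)/2$ | $\ln\frac2\epsilon$ |
| Fredkin, Toffoli | $0$ | $c(Q)/4$ | $\frac12\ln\frac2\epsilon$ |
| Counter with three or more states | $1$ | $\max\{1,c(Q)\}$ | $2\ln\frac2\epsilon$ |

Reference [3] singled out the Fredkin gate as a route to efficient time-symmetric computing. Without inertia, it dissipates slightly more than NAND, and flipping a bit costs about four times as much as erasing one. Any advantage of reciprocal gates in these models comes from a high quality factor.

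## V. Related Results

The framework, the fluctuation-theorem route, and Eq. (7) are due to Ref. [3]. Wimsatt et al. found that bound tight for erasure [4], in agreement with Eq. (17). Boyd et al. showed that a suitable time-reversal symmetry of the memory makes it vanish for any permutation [5]. Boyd and Riechers studied the quantum analogue [6]. Those bounds all use only initial and final states.

Ray et al. introduced momentum-based swaps [7], since developed for superconducting circuits [8, 10]. Dago and Bellon realized the harmonic flip experimentally and found a work of about $\pi/Q$ times the barrier height [9]. They also argued, from a phase-space separation criterion, that a one-dimensional flip needs a minimum speed. That is the closest precursor of our mechanism.

As they noted, a second coordinate allows a cheap flip by slow rotation. Hidden states do the same for jump processes [2]. Both constructions are time-asymmetric. Equation (12) shows that, under time-symmetric control, neither extra coordinates nor slowness removes the cost.

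The tools have their own history. Bounding dissipation at an intermediate time, and by coarse-graining, follows Refs. [13]. Cutting a path and reflecting one half is the idea behind reflection positivity [14]. Appendix B is an explicit version of Wang's Harnack inequality [15], obtained by the coupling that Guillin and Wang developed for kinetic equations [16]. Appendix C uses the Otto–Villani argument [17] and the link between entropy production and optimal transport [18]. The usual transport bounds vanish for slow protocols. Ours does not, because it is applied in a window of fixed length around the midpoint.

## VI. Discussion: How Much Does Inertia Help?

Inertia helps a great deal, since $c(Q)$ is very small for a good resonator. At large $Q$, Eq. (12) limits the scaling with reliability and does not rule out sub-Landauer operation at practical error rates.

Three questions about sharpness remain open:

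1. The constants multiplying $Q^{-2}$ in our two bounds differ widely.
2. The protocol behind Eq. (19) uses storage wells stiffer than the pulse. If Eq. (8) is imposed at all times, the lower bound still holds, but we have not shown that it remains of optimal order.
3. We proved that the coefficient $2$ is attained by jump dynamics. We have not constructed smooth Langevin protocols that attain it as $Q\to0$.

The results do not cover quantum memories, friction with memory, or time-odd memories whose control fields change sign about the midpoint. They do cover any device modeled by Eq. (2) with $V(q,t)=V(q,-t)$, whatever the physical parity of $q$, because Eq. (3) is then a property of the equation itself.

## VII. Conclusion

Under time-symmetric control with finite friction and stiffness, every change of memory state carries a cost that diverges as $\ln(1/\epsilon)$. For reciprocated transitions,

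$$
\Sigma_m\ \ge\ \frac{2\ln(1/\epsilon)}{\left[1+\sqrt{8Q(1+Q)}\right]^2}-o(1)
$$

in every dimension and for every duration, and the $Q^{-2}$ decay cannot be improved. Without inertia, Eq. (17) gives the exact cost of each deterministic computation. To compute ever more reliably at bounded dissipation, such a device must either break the time symmetry of its control or keep raising its quality factor.

## Appendix A: Dissipation at an Intermediate Time

Write $p_j=p(m\to j)$ and $\widetilde P=\sum_jp_j\,RP_j$. The measure $RP_j$ is carried by trajectories that end in $j$. By Eqs. (3) and (4),

$$
\Sigma_m=D(P_m\|\widetilde P).
$$

Coarse-grain each trajectory to $(M_{-\tau},Y,M_\tau)$. Under $P_m$, the outcome $(m,dy,j)$ has probability $p_j\,\chi_j(dy)$.

Under $RP_j$, the reversed trajectory has law $P_j$, and $Y$ is its state at time $s$. By the Markov property, it then ends in $m$ with probability $b_m(Y)$. So under $\widetilde P$ the same outcome has probability $p_j\,A_j(dy)\,b_m(y)$.

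The data-processing inequality gives Eq. (6). Coarse-graining further to the two memory states gives Eq. (7).

For the entropy balance, insert $E=F_j-\ln\pi_j$, valid on state $j$, into the first law. Equation (4) becomes

$$
\Sigma_m=\langle\text{heat}\rangle_m+H(\rho_\tau)-H(\rho_{-\tau})+D\Big(\rho_\tau\Big\|\sum_jp_j\pi_j\Big).
$$

The first three terms sum to $\int\sigma\,dt$, and the last is nonnegative.

## Appendix B: Outcome Probabilities Vary Slowly

Let $z'=z+(\xi,\zeta)$, and measure time from $s$. Define the shift $y(t)=\phi_0(t)\xi+\phi_1(t)\zeta$, where

$$
\begin{aligned}
\phi_0&=1-3(t/t_0)^2+2(t/t_0)^3,&t_0&=3(1+\gamma),\\
\phi_1&=t\,(1-t/t_1)^2,&t_1&=3/(1+\gamma),
\end{aligned}
$$

and $\phi_i=0$ after $t_i$. Then $y$ is continuously differentiable, starts with $(y,\dot y)=(\xi,\zeta)$, and vanishes by the end of the window in Eq. (8).

Let $(q,v)$ solve Eq. (2) from $z$. The shifted process $(q+y,v+\dot y)$ starts at $z'$ and ends in the same final state. It solves Eq. (2) with the extra force

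$$
u=\ddot y+\Gamma\dot y+\nabla V(q+y)-\nabla V(q).
$$

For any vector $x$, we have $|\Gamma^{-1/2}x|\le\gamma^{-1/2}|x|\le\gamma^{-1}|x|_\Gamma$. Also, $\int2\dot\phi_i\ddot\phi_i\,dt=-\dot\phi_i(0)^2\le0$. Together with the Hessian bound, these give, on every trajectory,

$$
\left(\int|\Gamma^{-1/2}u|^2dt\right)^{1/2}\le\frac{N_0|\xi|_\Gamma+N_1|\zeta|_\Gamma}{\gamma},
$$

where

$$
N_i=\left(\int\ddot\phi_i^2+\gamma^2\dot\phi_i^2\right)^{1/2}+\left(\int\phi_i^2\right)^{1/2}.
$$

The integrals of $(\phi_i^2,\dot\phi_i^2,\ddot\phi_i^2)$ are

$$
\left(\frac{13t_0}{35},\frac6{5t_0},\frac{12}{t_0^3}\right)\ \text{for }i=0,\qquad\left(\frac{t_1^3}{105},\frac{2t_1}{15},\frac4{t_1}\right)\ \text{for }i=1 .
$$

Therefore

$$
\begin{aligned}
N_0^2&\le\left(\tfrac23+\sqrt{\tfrac{39}{35}}\right)^2(1+\gamma)\le3(1+\gamma),\\
N_1^2&\le\tfrac43\left(\tfrac43+\tfrac{26}{15}\gamma\right)+4\cdot\tfrac9{35}\le3(1+\gamma).
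\end{aligned}
$$

The second line uses $(x+x')^2\le\frac43x^2+4x'^2$. Since $3(1+\gamma)/(4\gamma^2)=\alpha^2$, we obtain

$$
\frac14\int|\Gamma^{-1/2}u|^2dt\le I\equiv\alpha^2\left(|\xi|_\Gamma+|\zeta|_\Gamma\right)^2 .
$$

By Girsanov's theorem, the exponential martingale $G$ that cancels $u$ turns the shifted process into a solution of Eq. (2) from $z'$. Hence $b_j(z')=\langle G\,\mathbf 1_{M_\tau=j}\rangle$.

The bound on $u$ gives $\langle G^{r'}\rangle\le e^{r'(r'-1)I}$ for $r'>1$. Hölder's inequality with $1/r+1/r'=1$ yields

$$
b_j(z')\le b_j(z)^{1/r}\,e^{I/(r-1)}.
$$

If $b_j(z)=0$, then $b_j$ vanishes everywhere. Otherwise,

$$
\ell_j(z)^2\le r\,\ell_j(z')^2+\frac{r}{r-1}\,I .
$$

Taking the infimum over $r>1$ gives $\ell_j(z)\le\ell_j(z')+\sqrt I$. Exchanging $z$ and $z'$ proves Eq. (10) for $\ell_j$.

## Appendix C: Distance to the Reversed State

Let $\mathcal W$ be the quadratic Wasserstein distance for the norm $|\cdot|_\Gamma$. We use the following standard fact [19]. If probability densities obey $\partial_tn+\nabla\cdot(n\bar u)=0$, then $\mathcal W(n_a,n_b)\le\int_a^b\langle|\bar u_t|_\Gamma^2\rangle^{1/2}dt$.

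*Velocities.* Let $\mathcal N$ be the standard Gaussian. For a probability density $g\mathcal N$, set $J(g)=\int|\nabla\ln g|_\Gamma^2\,g\mathcal N$.

Let $g_r$ denote evolution for time $r$ under the standard Ornstein–Uhlenbeck semigroup. The density $g_r\mathcal N$ flows to $\mathcal N$ with velocity field $-\nabla\ln g_r$. Since $\nabla g_r=e^{-r}(\nabla g)_r$, the Cauchy–Schwarz inequality gives $J(g_r)\le e^{-2r}J(g)$. Integrating the speed over $r$ gives $\mathcal W(g\mathcal N,\mathcal N)\le\sqrt{J(g)}$.

Apply this at each $q$ to the conditional velocity law of $\rho_t$. With $n_t$ the position marginal, it couples $\rho_t$ to $n_t\otimes\mathcal N$. The coupling leaves $q$ unchanged and changes $v$ by at most $\sqrt{\sigma(t)}$ in root mean square.

*Positions.* The marginal $n_t$ flows with velocity field

$$
\bar u_t(q)=\langle v\mid q\rangle=\langle v+\nabla_v\ln\rho_t\mid q\rangle .
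$$

Jensen's inequality gives $\langle|\bar u_t|_\Gamma^2\rangle\le\sigma(t)$. Hence

$$
\mathcal W(n_s,n_{-s})\le\psi(s)\equiv\int_{-s}^s\sqrt{\sigma(t)}\,dt .
$$

*Combination.* The law of $X$ is $\rho_s$ and that of $Y$ is $\rho_{-s}^\dagger$. Since $\mathcal N$ is even, we can pass between them along

$$
\rho_s\ \to\ n_s\otimes\mathcal N\ \to\ n_{-s}\otimes\mathcal N\ \to\ \rho_{-s}^\dagger .
$$

Apply Minkowski's inequality at each step. The left side of Eq. (11) is then at most

$$
\alpha\left[\sqrt{\sigma(s)}+\psi(s)+\sqrt{\sigma(-s)}\right]=\alpha\left[\psi(s)+\psi'(s)\right].
$$

Because $\psi(0)=0$, Wirtinger's inequality gives $\int_0^{\pi/2}\psi^2\le\int_0^{\pi/2}\psi'^2$. So

$$
\int_0^{\pi/2}(\psi+\psi')^2ds\le4\int_0^{\pi/2}\psi'^2ds\le8\int_{-\pi/2}^{\pi/2}\sigma\,dt\le8\Sigma_m .
$$

Some $s\in[0,\pi/2]$, independent of $f$, therefore has $(\psi+\psi')^2\le16\Sigma_m/\pi$. Since $16\alpha^2/\pi\le4Q(1+Q)$, Eq. (11) follows.

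## Appendix D: Least Work Without Inertia

### 1. Lower bound

At $s=0$ we have $Y=X$, and the joint law of $(Y,M_\tau)$ for input $m$ is $A_m(z)b_j(z)$. Equations (4) and (6) give

$$
\langle W-\Delta F\rangle\ge\sum_{m,z,j}\mu(m)A_m(z)b_j(z)\ln\frac{A_m(z)b_j(z)}{A_j(z)b_m(z)}. \tag{D1}
$$

We may assume the right side is finite. Let $Z_k$ be the set of midpoint states whose most likely output is $k$, with ties broken arbitrarily. Call a term *regular* if $m\in U$, $j=\mathcal C(m)$, and $z\in Z_j$.

Terms with $j=m$ vanish. The other irregular terms have probability at most $2\epsilon$ for each input, because $b_j\le1-b_j$ outside $Z_j$. By the log-sum inequality, a group of them with fixed $(m,j)$ and conditional probability $\epsilon'$ contributes at least $\mu(m)\epsilon'\ln\epsilon'$. Together they contribute at least $-O(\epsilon\lambda)$.

For regular terms, put $k=\mathcal C(m)$ and $w(m,z)=\mu(m)A_m(z)b_k(z)$. Define

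$$
\tilde\mu(m)=\sum_{z\in Z_k}w(m,z),\qquad\tilde\nu(k)=\sum_{m\in U:\ \mathcal C(m)=k}\tilde\mu(m).
$$

These equal $\mu(m)$ and $\nu(k)$ up to factors $1-O(\epsilon)$. Also define

$$
x_k=\sum_{z\in Z_k}A_k(z)b_k(z),\qquad y_m=\sum_{z\in Z_{\mathcal C(m)}}A_m(z)\left[1-b_{\mathcal C(m)}(z)\right].
$$

Always $x_k\le1$. For $m\in U$, the numbers $x_m$ and $y_m$ are the probabilities of disjoint errors, so $x_m+y_m\le\epsilon$.

Split the logarithm in each regular term as

$$
\ln\frac{A_mb_k}{A_kb_m}=\ln\frac{w}{A_kb_k\,b_m/(1-b_k)}+\ln\frac{w}{\mu(m)A_m(1-b_k)}-\ln\mu(m).
$$

Apply the log-sum inequality to the first piece at fixed $k$, using $\sum_{m\ne k}b_m=1-b_k$. Apply it to the second piece at fixed $m$. The regular terms then sum to at least

$$
\sum_k\tilde\nu(k)\ln\frac{\tilde\nu(k)}{x_k}+\sum_{m\in U}\tilde\mu(m)\left[\ln\frac{\tilde\mu(m)}{y_m}-2\ln\mu(m)\right]. \tag{D2}
$$

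For $m\in U$, one more use of the log-sum inequality gives

$$
\tilde\nu\ln\frac{\tilde\nu}{x_m}+\tilde\mu\ln\frac{\tilde\mu}{y_m}\ge(\tilde\mu+\tilde\nu)\ln\frac{\tilde\mu+\tilde\nu}{\epsilon}.
$$

For $k\notin U$, use $x_k\le1$. Removing the tildes costs $O(\epsilon\lambda)$ and gives the lower bound in Eq. (17).

### 2. Optimal device

Take microstates $(m,z)$, where $m$ is the memory state and the latch $z$ ranges over the same set. Let $A_m(z)$ and $b_j(z)$ now be any strictly positive stochastic matrices.

At rest, the energy is $-\ln A_m(z)$ and only $z$ may change. During a square pulse, the energy is $-\ln b_m(z)$ and only the register may change, jumping to $j$ at a rate proportional to $b_j(z)$. Detailed balance holds, and all $F_m=0$.

For a long pulse, the output law given $z$ tends to $b_j(z)$. The work done at the two switches is exactly the logarithm in Eq. (D1). So that inequality becomes an equality in the limit.

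For $m\in U$, choose

$$
x_m=\frac{\epsilon\,\nu(m)}{\mu(m)+\nu(m)},\qquad y_m=\frac{\epsilon\,\mu(m)}{\mu(m)+\nu(m)}.
$$

For $m\notin U$, take $x_m=1$ if $\nu(m)>0$ and $x_m=0$ otherwise. Set

$$
\begin{aligned}
A_m(m)&=1-x_m,& A_m(z)&=x_m\,\mu(z)/\nu(m)&&\text{if }z\in U,\ \mathcal C(z)=m,\\
b_z(z)&=y_z,& b_{\mathcal C(z)}(z)&=1-y_z&&\text{if }z\in U.
\end{aligned}
$$

For $z\notin U$, set $b_z(z)=1$. All other entries are zero for now.

A moved input fails with probability at most $x_m+y_m=\epsilon$. A fixed input fails with probability at most $\max_zy_z\le\epsilon$.

A latch value $z\in U$ mediates only two nontrivial transitions. The transition $z\to\mathcal C(z)$ has probability $1-O(\epsilon)$, and its reverse has probability $x_{\mathcal C(z)}y_z\,\mu(z)/\nu(\mathcal C(z))$. Latch values outside $U$ mediate none. The mean work is therefore

$$
\sum_{z\in U}\mu(z)\ln\frac{\nu(\mathcal C(z))}{x_{\mathcal C(z)}\,y_z\,\mu(z)}+O(\epsilon\lambda).
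$$

Substituting the chosen $x$ and $y$ gives the right side of Eq. (17).

Finally, run this construction with $\epsilon-\epsilon^2$ in place of $\epsilon$, which changes the work by $O(\epsilon\lambda)$. Replace each zero entry by a small $\epsilon_0>0$ and renormalize. Every transition that had zero probability also had a reverse of zero probability, so the work changes by $O(\epsilon_0\ln\epsilon_0)$. For small enough $\epsilon_0$ and a long enough pulse, the device has finite energies, finite duration, and error at most $\epsilon$. This completes the proof of Eq. (17).
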